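# Optimal multipartite continuous-variable quantum nondemolition interaction and entanglement monitoring with finite squeezing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum nondemolition (QND) interaction among optical modes can be induced with squeezed ancillas, beam splitters, homodyne detection and feedforward. Seco and de Faria gave such a scheme for a single probe mode and used its photocurrents to test genuine multipartite entanglement. Here we determine exactly what these resources can achieve. For any numbers of signals and probes, any gain matrix and any set of readouts, we obtain a necessary and sufficient condition on the excess noise at finite squeezing and detector efficiency. The condition is a linear matrix inequality, and each of its solutions yields a circuit. Adaptive detection, nonlinear feedforward and heralding bring no improvement. We derive in closed form the least noise, the least number of ancillas, and the trade-off between reading an entanglement condition and disturbing it. With a fixed interferometer, the noise bounds also hold for non-Gaussian ancillas and measurements. Finally, a four-ancilla scheme creates genuine $N$-partite entanglement from coherent states and certifies it with its own photocurrents, at the lowest squeezing for which the Teh–Reid test with commuting operators allows this.

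## I. Introduction

A QND interaction copies an observable of a signal system onto a probe and leaves that observable intact [1]. In optics it can be obtained without sending the signal through a nonlinear medium. The modes are mixed with ancillas squeezed off-line, the ancillas are detected, and the photocurrents drive modulators. This method gave improved optical taps [2], the squeezing and two-mode QND gates of Filip, Marek and Andersen [3,4], and a nondestructive test of bipartite entanglement [5]. Recent work optimizes particular nonlocal QND gates assisted by on-line amplifiers [6].

Seco and de Faria [7] carried the method to $N$ modes. Their scheme couples $N-1$ signals to one probe using two ancillas and $2N$ beam splitters. Its two photocurrents also give the variances in the genuine entanglement condition of Teh and Reid [8]. In their explicit solution, the gains form a one-parameter family for each layout, and the tested operators are tied to those gains. Several probes are left for future work, and no optimality is claimed.

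Some general limitations are known. Gaussian measurements and passive optics cannot increase squeezing [9], and quadrature variances and Fisher information give monotones for linear optics with feedforward [10]. The Bloch–Messiah reduction counts the squeezers in a Gaussian unitary [11], and a parameter count bounds the ancillas of a universal measurement-based device [12]. Gaussian channels with a passive dilation, without feedforward, have also been characterized [13]. To our knowledge, none of these works determines which noise a measurement-induced gate, with or without readouts, can attain at a given squeezing.

In this article we solve that problem. Section III contains the exact characterization, a bound for non-Gaussian resources, and the optimal multipartite interaction. Section IV gives the trade-off for entanglement certification. Sections V and VI present an explicit monitored interaction and prove it optimal. As in Ref. [7], signals and probes together are called target modes.

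## II. Multipartite quantum nondemolition interaction with readout

### A. General case

We write $\hat x=(\hat q_1,\dots,\hat q_N,\hat p_1,\dots,\hat p_N)^T$, with $[\hat x_j,\hat x_l]=i\Omega_{jl}$ and $\Omega=\begin{pmatrix}0&I\\-I&0\end{pmatrix}$. The vacuum variance is $1/2$. Operators without a superscript refer to the input.

For $m$ signals, $N-m$ probes and a real $m\times(N-m)$ gain matrix $G$, the ideal interaction is

$$
\hat q_{\rm sig}^{\rm out}=\hat q_{\rm sig},\quad
\hat p_{\rm sig}^{\rm out}=\hat p_{\rm sig}-G\hat p_{\rm pr},\quad
\hat q_{\rm pr}^{\rm out}=\hat q_{\rm pr}+G^T\hat q_{\rm sig},\quad
\hat p_{\rm pr}^{\rm out}=\hat p_{\rm pr},
\tag{1}
$$

or $\hat x^{\rm out}=S\hat x$. Let $\rho=\operatorname{rank}G$, and write the nonzero singular values of $G$ as $g_l=2\sinh\xi_l$.

The singular vectors of $G$ define $\rho$ pairs of collective modes. In the $l$th pair, the $\hat q$'s transform by $\begin{pmatrix}1&0\\g_l&1\end{pmatrix}$ and the $\hat p$'s by its inverse transpose. Both matrices have singular values $e^{\pm\xi_l}$. Hence $SS^T$ has the eigenvalues $e^{2\xi_l}$ and $e^{-2\xi_l}$, twice each, and its other eigenvalues equal one.

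The device may also deliver $k$ classical numbers $y$ that estimate $C\hat x$, where $C$ is a real $k\times2N$ matrix. We collect the $M=2N+k$ outputs and their ideal transfer matrix as

$$
\hat z=\begin{pmatrix}\hat x^{\rm out}\\ y\end{pmatrix},\qquad T=\begin{pmatrix}S\\ C\end{pmatrix},
$$

and define

$$
\Pi=I_{2N}\oplus0_k,\qquad \Delta=TT^T-\Pi,\qquad \Sigma=(\Omega\oplus0_k)-T\Omega T^T .
\tag{2}
$$

### B. Schemes and their noise

A *homodyne scheme* uses any finite number of ancillas. Each is a vacuum or a squeezed Gaussian state with covariance $\operatorname{diag}(V_-,V_+)$, where $0<V_-\le1/2\le V_+$ and $V_-V_+\ge1/4$.

At each step the scheme applies a lossless passive unitary and a displacement to the remaining modes, and then detects one mode by homodyning. A detector of efficiency $\eta$ adds to its rescaled outcome an independent Gaussian noise of variance

$$
\nu=\frac{1-\eta}{2\eta}.
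$$

Discarding a mode is the same as detecting it and ignoring the result. When $N$ modes remain, the scheme applies a last passive unitary and displacement, reports $y$, and may reject the run. Every choice may depend on all earlier outcomes and on random numbers. Acceptance must have nonzero probability.

We say that a scheme has *noise at most $Y$* if, for every coherent input with mean $\mu\in\mathbb R^{2N}$,

$$
\big\langle(\hat z-T\mu)(\hat z-T\mu)^T\big\rangle\le\tfrac12TT^T+Y .
\tag{3}
$$

The moments are symmetrized and conditioned on acceptance. The first term on the right is the vacuum noise of the input itself.

A homodyne scheme is *linear* if it has one fixed interferometer, linear feedforward and readout, and no rejection. The schemes of Refs. [3,7] are linear. If a linear scheme gives

$$
\hat z=T\hat x+\hat n,
\tag{4}
$$

then $\hat n$ is independent of the input, and Eq. (3) is an equality for $Y=\operatorname{Cov}(\hat n)$. Equation (4) holds for all input states, including non-Gaussian and entangled ones.

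## III. Optimal N-partite QND interaction scheme

### A. Conditions obeyed by linear schemes

Let $\hat\zeta$ contain all target and ancillary input quadratures. After the interferometer, the kept quadratures are $O_1\hat\zeta$ and the detected ones are $O_2\hat\zeta$. Here $O_1$ and $O_2$ consist of rows of an orthogonal symplectic matrix. With a real gain matrix $F$ and detector noises $\delta$,

$$
\hat z=R\hat\zeta+F\delta,\qquad R=\begin{pmatrix}O_1\\0\end{pmatrix}+FO_2 .
$$

The rows of $O_1$ and $O_2$ are orthonormal. The detected quadratures commute with one another and with the kept ones. Therefore

$$
RR^T=\Pi+FF^T,\qquad R\,\Omega_{\rm all}R^T=\Omega\oplus0_k,
\tag{5}
$$

where $\Omega_{\rm all}$ is the commutator matrix of all the modes.

Split the columns of $R$ into five groups. The group $T$ multiplies the targets, $Z_q$ and $Z_p$ multiply the squeezed ancillas, and $Z_{0q}$ and $Z_{0p}$ multiply the vacua. Define

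$$
\Lambda=\begin{pmatrix}A&K\\K^T&B\end{pmatrix}=\begin{pmatrix}Z_q\\Z_p\end{pmatrix}\begin{pmatrix}Z_q\\Z_p\end{pmatrix}^{T},
\tag{6}
$$

and define $\Lambda_0$, with blocks $A_0,K_0,B_0$, in the same way for the vacua. Put $W=A+B+A_0+B_0$.

The first identity in Eq. (5) reads $FF^T=W+\Delta$. Together with the second, it shows that a linear scheme with $\operatorname{Cov}(\hat n)\le Y$ satisfies

$$
\Lambda\ge0,\qquad\Lambda_0\ge0,
\tag{7a}
$$

$$
K-K^T+K_0-K_0^T=\Sigma,
\tag{7b}
$$

$$
E\equiv W+\Delta\ge0,
\tag{7c}
$$

$$
Y\ge V_-A+V_+B+\tfrac12(A_0+B_0)+\nu E .
\tag{7d}
$$

The right side of Eq. (7d) is exactly $\operatorname{Cov}(\hat n)$.

### B. Construction of the scheme

Conversely, let real symmetric $2M\times2M$ matrices $\Lambda$ and $\Lambda_0$ solve Eqs. (7). Factor them as in Eq. (6), with at most $2M$ columns each. Assign one squeezed or vacuum ancilla to each column, and assemble $R$ from $T$ and these factors. Factor also $E=FF^T$, with $e\le M$ real columns. Then Eq. (5) holds by Eqs. (7b) and (7c). It remains to find the interferometer.

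Let $R_q$ and $R_p$ be the columns of $R$ that multiply the $\hat q$'s and the $\hat p$'s of all modes. Set

$$
\mathcal R=R_q-iR_p,\qquad
\mathcal L=\left(\begin{matrix}I_N\\-iI_N\\0\end{matrix}\ \middle|\ F\right).
$$

Then $R\hat\zeta=\operatorname{Re}[\mathcal R(\hat q+i\hat p)]$, where Re denotes the Hermitian part. Equation (5) gives

$$
\mathcal R\mathcal R^\dagger=RR^T+iR\,\Omega_{\rm all}R^T=\Pi+i(\Omega\oplus0_k)+FF^T=\mathcal L\mathcal L^\dagger .
$$

Pad the narrower of $\mathcal R$ and $\mathcal L$ with zero columns. For $\mathcal R$, this means adding vacuum modes. Two matrices of equal size with the same Gram matrix differ by a unitary factor, so $\mathcal R=\mathcal LU$ with $U$ unitary.

Take the passive interferometer $\hat q'+i\hat p'=U(\hat q+i\hat p)$. Then

$$
R\hat\zeta=(\hat q'_1,\dots,\hat q'_N,\hat p'_1,\dots,\hat p'_N,0)^T+F\,(\hat q'_{N+1},\dots,\hat q'_{N+e})^T .
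$$

This prescribes the scheme: keep the first $N$ modes, detect $\hat q'$ in the next $e$, and apply the gains $F$. It uses at most $4M$ ancillas, and its noise is the right side of Eq. (7d).

### C. Adaptive and heralded schemes

Now let an arbitrary homodyne scheme satisfy Eq. (3). As in teleportation benchmarks [14], draw $\mu$ from a centered Gaussian distribution with covariance $\lambda I$.

The initial Wigner function is a Gaussian probability density. Passive unitaries, displacements and destructive homodyne detections act on it as on a classical distribution. We may therefore treat $(\mu,\zeta)$ as a classical Gaussian vector.

Let $\omega$ be the record of outcomes and random choices. For a given $\omega$, the successive passive unitaries combine into one interferometer, with kept rows $O_1(\omega)$ and detected rows $O_2(\omega)$. Thus

$$
z=\begin{pmatrix}O_1(\omega)\\0\end{pmatrix}\zeta+f(\omega)
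$$

for some function $f$.

The $j$th outcome is an affine function of $\zeta$ plus detector noise, and its coefficients are fixed by the earlier record. Conditioning on the outcomes one at a time is therefore ordinary Gaussian conditioning. In particular, the covariance of $(\mu,\zeta)$ given $\omega$ is the same as if $O_2(\omega)$ had been chosen in advance.

A Gaussian conditional covariance equals the covariance of the residual of a linear regression. Hence $\operatorname{Cov}(z-T\mu\mid\omega)$ is the error covariance of a linear scheme. That scheme has the interferometer of the record $\omega$, and its gain $F_\omega$ is minus the regression matrix. Denote its transfer matrix by $T_\omega$ and its noise by $Y_\omega$. Then

$$
\operatorname{Cov}(z-T\mu\mid\omega)=\lambda(T_\omega-T)(T_\omega-T)^T+\tfrac12T_\omega T_\omega^T+Y_\omega .
$$

By Subsection A, its matrices $\Lambda_\omega$ and $\Lambda_{0,\omega}$ solve Eqs. (7) with $T_\omega$ and $Y_\omega$ in place of $T$ and $Y$.

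A second moment dominates a covariance. Moreover, Eq. (3) holds for every $\mu$, so it also holds on average over the accepted runs. Denoting this average by a bar,

$$
\lambda\,\overline{(T_\omega-T)(T_\omega-T)^T}+\tfrac12\overline{T_\omega T_\omega^T}+\overline{Y_\omega}\le\tfrac12TT^T+Y .
\tag{8}
$$

All three terms on the left are positive semidefinite. As $\lambda\to\infty$, it follows that $T_\omega\to T$ in mean square. Consequently $\overline{T_\omega T_\omega^T}\to TT^T$ and $\overline{T_\omega\Omega T_\omega^T}\to T\Omega T^T$.

The averages $\overline{\Lambda_\omega}$ and $\overline{\Lambda_{0,\omega}}$ stay bounded, because

$$
\operatorname{tr}Y_\omega\ge V_-\operatorname{tr}(\Lambda_\omega+\Lambda_{0,\omega}).
$$

They therefore converge along some sequence $\lambda\to\infty$. Equations (7) are linear in $\Lambda$, $\Lambda_0$, $TT^T$, $T\Omega T^T$ and $Y$, so they survive both the average and the limit. By Eq. (8), the limits solve them for the given $T$ and $Y$. This proves our main result.

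**Result 1.** *For any $G$ and $C$, a homodyne scheme with noise at most $Y$ exists if and only if Eqs. (7) have a solution. In that case a linear scheme with at most $4M$ ancillas realizes Eq. (4) with $\operatorname{Cov}(\hat n)\le Y$.*

Minimizing any weighted noise over all homodyne schemes is thus a semidefinite program whose size does not depend on the number of ancillas. The proof did not use the form of $S$, so it applies to every Gaussian gate. Heralding can still help when the input amplitudes are bounded [15], whereas Eq. (3) concerns all amplitudes.

Since $V_-\le1/2\le V_+$, Eqs. (7) imply the simpler necessary condition

$$
Y\ge V_-W+\nu(W+\Delta)\quad\text{for some }W\ge0\text{ with }W+\Delta\ge0 .
\tag{9}
$$

All the lower bounds on noise below follow from it.

### D. Non-Gaussian ancillas and measurements

Consider a different class, the *fixed-network schemes*. The ancillas $\hat a$ are in any joint state, independent of the input, with covariance matrix at most $V_+I$. One fixed passive interferometer is applied, and the modes that are not kept undergo an arbitrary joint measurement. The output displacement and $y$ are arbitrary functions of the outcome, and no run is rejected. Our argument uses quadrature variance as a limit on displacement sensitivity, in the spirit of Ref. [10].

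Represent the random mean by the positions $\hat\mu$ of a reference system in a pure Gaussian state. The positions have variance $\lambda$ and their momenta have variance $1/(4\lambda)$. The input is $\hat x=\hat x_0+\hat\mu$, with $\hat x_0$ in vacuum. The kept quadratures are $X\hat x+Z\hat a$, with $XX^T+ZZ^T=I$. We dilate the measurement to a projective one on the detected modes and an apparatus.

Fix a vector $\ell=(\ell_x,\ell_y)\in\mathbb R^M$ and define

$$
\tau=T^T\ell,\qquad\varphi=X^T\ell_x,\qquad
\sigma=|\ell_x|^2-|\varphi|^2\ge0,\qquad h=|\ell_x|^2-\tau\cdot\varphi .
$$

By Eq. (3), the error $\hat e=\ell\cdot\hat z-\tau\cdot\hat\mu$ obeys $\langle\hat e^2\rangle\le|\tau|^2/2+\ell^TY\ell$.

For an arbitrary vector $w$, translate $\hat x_0$ by $w$, $\hat\mu$ by $\varphi-w$, and $\hat a$ by $Z^T\ell_x$. The interferometer is orthogonal, so this shifts the kept modes by $\ell_x$ and leaves the detected modes unchanged. It therefore shifts $\hat e$ by the constant $h+\tau\cdot w$, whatever the measurement.

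The generator of the translation has variance at most

$$
\frac{|\varphi-w|^2}{4\lambda}+\frac{|w|^2}{2}+V_+\sigma .
$$

The uncertainty relation between $\hat e$ and this generator gives, as $\lambda\to\infty$,

$$
\left(\tfrac12|\tau|^2+\ell^TY\ell\right)\left(2|w|^2+4V_+\sigma\right)\ge(h+\tau\cdot w)^2 .
\tag{10}
$$

Translating only $\hat x_0$ by $\tau$ and $\hat\mu$ by $-\tau$ gives in the same way $\ell^TY\ell\ge0$.

Suppose now that $|\ell_x|>|\tau|$. Then $h>0$, and Eq. (10) with $w=0$ forces $\sigma>0$. The choice $w=2V_+\sigma\tau/h$ yields $\ell^TY\ell\ge h^2/(4V_+\sigma)$. Furthermore,

$$
h^2-\sigma\left(|\ell_x|^2-|\tau|^2\right)=[\varphi\cdot(\varphi-\tau)]^2+\sigma|\varphi-\tau|^2\ge0 .
$$

Hence

$$
\ell^TY\ell\ge\frac{|\ell_x|^2-|\tau|^2}{4V_+}=-\frac{\ell^T\Delta\ell}{4V_+}.
$$

For $|\ell_x|\le|\tau|$, the same inequality follows from $Y\ge0$.

**Result 2.** *Every fixed-network scheme satisfies $Y\ge0$ and $Y\ge-\Delta/(4V_+)$. It therefore obeys Eq. (9) with $V_-=1/(4V_+)$, $\nu=0$ and $W=4V_+Y$.*

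A mode with at most $\bar n$ photons on average has all its quadrature variances at most $\bar n+\frac12+\sqrt{\bar n(\bar n+1)}$, and squeezed vacuum attains this value. Thus, for independent ancillas of given energy per mode in a fixed network, no other state improves on the noise optima found below for pure squeezed vacua and ideal detectors.

### E. Least noise and fewest ancillas

Without readouts, $T=S$ and $\Sigma=0$. Any $W$ allowed by Eq. (9) then solves Eqs. (7), with $A=W$ and all other blocks zero. So Eq. (9) is also sufficient.

Write $\Delta=\Delta_+-\Delta_-$ in positive and negative parts. Taking the trace over the negative eigenspace gives $\operatorname{tr}W\ge\operatorname{tr}\Delta_-$. Taking it over the positive eigenspace gives $\operatorname{tr}(W+\Delta)\ge\operatorname{tr}\Delta_+$. Both are equalities for $W=\Delta_-$. The spectrum found in Section II.A therefore gives

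$$
\min\operatorname{tr}Y=2\sum_{l=1}^{\rho}\left[V_-\left(1-e^{-2\xi_l}\right)+\nu\left(e^{2\xi_l}-1\right)\right].
\tag{11}
$$

This value is reached by combining the Bloch–Messiah reduction [11] with the squeezer of Ref. [3].

1. Isolate the $\rho$ collective signal modes and the $\rho$ collective probe modes. This takes $\sum_{l=1}^{\rho}[(m-l)+(N-m-l)]$ beam splitters.
2. Act on each pair with a beam splitter, two opposite squeezers of parameter $\xi_l$, and a second beam splitter.
3. Undo the first step.

Each squeezer mixes its mode with one ancilla at amplitude transmission $e^{-\xi_l}$. Feedforward then sets the gain of the conjugate quadrature to $e^{\xi_l}$. The squeezer adds $V_-(1-e^{-2\xi_l})$ to one quadrature and $\nu(e^{2\xi_l}-1)$ to the other, as Eq. (11) requires. In total there are $2\rho(N-\rho+1)$ beam splitters.

No scheme can use fewer ancillas. In Subsection C, the rank of $E_\omega=F_\omega F_\omega^T$ is at most the number of detected modes, which equals the number of ancillas. Also $E_\omega\ge T_\omega T_\omega^T-\Pi$. By Eq. (8), some $T_\omega$ lie arbitrarily close to $T$. For these, $T_\omega T_\omega^T-\Pi$ has at least $2\rho$ positive eigenvalues, so $\operatorname{rank}E_\omega\ge2\rho$.

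**Result 3.** *For any gain matrix, the least total noise of a homodyne scheme is given by Eq. (11). It is attained with $2\operatorname{rank}G$ ancillas. With fewer ancillas, no finite $Y$ satisfies Eq. (3).*

For one probe, the circuit needs two ancillas and $2N$ beam splitters, as does that of Ref. [7], but its gains are arbitrary. To compare the noise, take $\nu=0$ and the layout of Ref. [7] in which the ancillas cross after the last signal. In the notation of that work, the norm of the gain vector is $g=2r_d^2<2$. Its output equations give

$$
\operatorname{tr}Y=2V_-\frac{r_d^2}{t_d^2}\left[1+(r_d^2-t_d^2)^2\right]=2V_-\,\frac{g\,[1+(1-g)^2]}{2-g}.
$$

This equals $2V_-$ at $g=1$ and diverges as $g\to2$. Equation (11) gives $(\sqrt5-1)V_-$ at $g=1$ and stays below $2V_-$ for every gain.

## IV. Homodyne detections used for entanglement certification

Consider the output operators

$$
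\hat u=\sum_ja_j\hat p_j^{\rm out},\qquad\hat v=\sum_jb_j\hat q_j^{\rm out}.
$$

We require $\sum_ja_jb_j=0$, so that they commute and can be read together. For a bipartition $J|J^c$, let

$$
S_B=\Big|\sum_{j\in J}a_jb_j\Big|+\Big|\sum_{j\notin J}a_jb_j\Big| .
$$

Teh and Reid [8] proved that every mixture of biseparable states satisfies, in our units,

$$
\mathrm{Ent}\equiv\frac{\operatorname{Var}\hat u+\operatorname{Var}\hat v}{\min_J S_B}\ge1 .
\tag{12}
$$

Thus $\mathrm{Ent}<1$ certifies genuine $N$-partite entanglement.

Write either operator as $\mathbf d\cdot\hat x^{\rm out}$. Its ideal value is $\mathbf c\cdot\hat x$, with $\mathbf c=S^T\mathbf d$, and we take $\mathbf c^T$ as a row of $C$. Put $c=|\mathbf c|$ and $d=|\mathbf d|$. Let $\varepsilon_{\rm out}$ be the noise that $Y$ assigns to the output operator, and $\varepsilon_{\rm read}$ the noise it assigns to the readout.

Restricted to these two components, the matrices of Eq. (9) are

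$$
W'=\begin{pmatrix}\alpha^2&\chi\\\chi&\beta^2\end{pmatrix},\qquad
\Delta'=\begin{pmatrix}c^2-d^2&c^2\\c^2&c^2\end{pmatrix},
$$

with $\alpha,\beta\ge0$. Equation (9) then gives

$$
\varepsilon_{\rm out}\ge V_-\alpha^2+\nu(\alpha^2+c^2-d^2),\qquad
\varepsilon_{\rm read}\ge V_-\beta^2+\nu(\beta^2+c^2).
\tag{13}
$$

The condition $W'\ge0$ means $|\chi|\le\alpha\beta$. The most favorable value for $W'+\Delta'\ge0$ is then $\chi=-\min(\alpha\beta,c^2)$. Evaluating the determinant, an admissible $\chi$ exists exactly when

$$
\begin{cases}
\alpha^2\ge d^2-c^2, & \text{if }\alpha\beta\ge c^2,\\[2pt]
c(\alpha+\beta)\ge d\sqrt{c^2+\beta^2}, & \text{if }\alpha\beta<c^2 .
\end{cases}
\tag{14}
$$

These bounds can be approached for $\hat u$ and $\hat v$ at the same time. Equations (7) are covariant under an invertible change of the components of $\hat z$. We may thus take $\hat u$, $\hat v$ and their two readouts as a first block, and any complement as a second.

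Because $\hat u$ and $\hat v$ commute, $\Sigma_{11}=0$. Because $S$ does not mix $\hat q$'s with $\hat p$'s, $\Delta_{11}$ is the direct sum of the two matrices $\Delta'$. Let $W_1$ be the direct sum of two admissible matrices $W'$, plus $\epsilon I$ with $\epsilon>0$. Choose $\Lambda_0=0$ and

$$
Z_q=\begin{pmatrix}W_1^{1/2}&0\\0&\theta I\end{pmatrix},\qquad
Z_p=\begin{pmatrix}0&0\\\Sigma_{12}^TW_1^{-1/2}&-\Sigma_{22}/(2\theta)\end{pmatrix}.
$$

Then $Z_qZ_p^T-Z_pZ_q^T=\Sigma$, which is Eq. (7b). Since $W_1+\Delta_{11}>0$, Eq. (7c) holds for large $\theta$. The first block of the resulting noise is $V_-W_1+\nu(W_1+\Delta_{11})$, and $\epsilon$ can be arbitrarily small.

**Result 4.** *For any $G$ and any commuting $\hat u,\hat v$, every homodyne scheme obeys Eq. (13) for each operator, with some $\alpha,\beta$ satisfying Eq. (14). Linear schemes approach these bounds arbitrarily closely for both operators at once.*

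In this limit the noise in the other quadratures may grow without bound. Any further constraint on it can be imposed through Eqs. (7). We note three consequences.

First, $\beta$ can be arbitrarily small. Any commuting pair of input operators $\hat u,\hat v$ can therefore be read with noise approaching the detector limit $\nu c^2$, whatever the gains of the interaction.

Second, for $G=0$ and $\nu=0$ we obtain the sharp limit of a unity-gain optical tap,

$$
\varepsilon_{\rm out}+2\sqrt{\varepsilon_{\rm out}\,\varepsilon_{\rm read}}\ge V_-c^2 .
$$

Third, the first diagonal entry of $W'+\Delta'\ge0$ gives

$$
\varepsilon_{\rm out}\ge V_-(d^2-c^2).
\tag{15}
$$

This holds even when nothing is read out.

In Ref. [7], the monitored output operators are identical to input operators, so $\varepsilon_{\rm out}=0$. Equation (15) then forces $d\le c$. For coherent inputs their variances $c^2/2$ are at least the vacuum values $d^2/2$, so $\mathrm{Ent}\ge1$. A monitor of that kind cannot certify entanglement created from coherent states. We next construct one that can.

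## V. Example of a monitored interaction

Take $N-1$ signals and one probe, with any gain vector of norm $g>0$. Define the collective mode $\hat X_G=\sum_jG_j\hat X_j/g$, where $\hat X=(\hat q,\hat p)^T$. We monitor

$$
\hat v=\hat q_N^{\rm out}-g\hat q_G^{\rm out},\qquad
\hat u=\hat p_G^{\rm out}+g\hat p_N^{\rm out}.
\tag{16}
$$

Their ideal values are $\hat q_N$ and $\hat p_G$. Thus $c=1$ and $d=1/\kappa$, with $\kappa=(1+g^2)^{-1/2}$.

The probe passes through a tap [2] followed by a squeezing stage [3]. These use two ancillas A and B, both squeezed in $\hat q$. The beam splitters have $t_i^2+r_i^2=1$, $0<t_i<1$ and $t_1t_2=\kappa$, and act as

$$
\hat X^{(1)}=t_1\hat X_N+r_1\hat X_A,\qquad\hat X_A^{\rm out}=t_1\hat X_A-r_1\hat X_N,
$$

$$
\hat X^{(2)}=t_2\hat X^{(1)}+r_2\hat X_B,\qquad\hat X_B^{\rm out}=t_2\hat X_B-r_2\hat X^{(1)} .
$$

We detect $\hat q_A^{\rm out}$ and report $y_v=-\hat q_A^{\rm out}/r_1$. We also detect $\hat p_B^{\rm out}$ and add it to $\hat p^{(2)}$ with gain $-(1-\kappa^2)/(t_1^2t_2r_2)$. Apart from detector noise, the result is

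$$
\begin{aligned}
\hat q_N'&=\kappa\hat q_N+t_2r_1\hat q_A+r_2\hat q_B,\\
\hat p_N'&=\frac{\hat p_N}{\kappa}+\frac{r_1}{t_1^2t_2}\hat p_A-\frac{r_1^2}{t_1^2r_2}\hat p_B,\\
y_v&=\hat q_N-\frac{t_1}{r_1}\hat q_A .
\end{aligned}
\tag{17}
$$

The mode $\hat X_G$ passes through an identical device with $\hat q$ and $\hat p$ exchanged. This uses two more ancillas and gives $\hat X_G'$ and a readout $y_u$ of $\hat p_G$.

Next we add $g\kappa y_v$ to $\hat q_G'$ and $-g\kappa y_u$ to $\hat p_N'$. The target parts of the two modes become

$$
\hat X_N'=\begin{pmatrix}\kappa\hat q_N\\\hat p_N/\kappa-g\kappa\hat p_G\end{pmatrix},\qquad
\hat X_G'=\begin{pmatrix}\hat q_G/\kappa+g\kappa\hat q_N\\\kappa\hat p_G\end{pmatrix}.
$$

A last beam splitter forms

$$
\hat X_N^{\rm out}=\kappa(\hat X_N'+g\hat X_G'),\qquad
\hat X_G^{\rm out}=\kappa(\hat X_G'-g\hat X_N').
$$

Substitution gives Eq. (1) plus finite ancillary and detector noise. Including the isolation and restoration of $\hat X_G$, the device has four ancillas and $2N+1$ beam splitters.

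We have $\hat v=\hat q_N'/\kappa$ and $\hat u=\hat p_G'/\kappa$, and no photocurrent enters these two quadratures. Since $t_2^2r_1^2+r_2^2=1-\kappa^2$, both operators have

$$
\varepsilon_{\rm out}=V_-g^2,\qquad\varepsilon_{\rm read}=\frac{V_-t_1^2+\nu}{r_1^2}.
\tag{18}
$$

The first value saturates Eq. (15). No scheme adds less noise to $\hat u$ and $\hat v$, even one without readouts.

The two values in Eq. (18) coincide if

$$
r_1^2=\kappa^2\left(1+\frac{\nu}{V_-}\right).
\tag{19}
$$

This choice is compatible with $t_2<1$ exactly when $g^2>1+\nu/V_-$. It gives

$$
\operatorname{Var}y_u=\operatorname{Var}\hat u,\qquad\operatorname{Var}y_v=\operatorname{Var}\hat v
$$

for every input state. The photocurrent variances can then be inserted directly in Eq. (12), with no subtraction of ancillary noise. For ideal detectors, $r_1=\kappa$, so the common value of $V_-$ need not even be known.

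## VI. Monitoring the entanglement created by the interaction

### A. Optimal entanglement condition

Let all targets enter in coherent states, and allow any $m$ and any $G$. The variance of either output operator is $c^2/2+\varepsilon_{\rm out}$. This is exact for a linear scheme. For other schemes it is the value guaranteed by Eq. (3), and we evaluate Ent with it. By Eq. (15),

$$
\tfrac12c^2+\varepsilon_{\rm out}\ge\left(\tfrac12-V_-\right)c^2+V_-d^2 .
$$

Equation (1) gives $c^2\ge|a_{\rm sig}|^2$ for $\hat u$ and $c^2\ge|b_{\rm pr}|^2$ for $\hat v$. Therefore

$$
\begin{aligned}
\operatorname{Var}\hat u+\operatorname{Var}\hat v
&\ge\sum_{j\le m}\left(\tfrac12a_j^2+V_-b_j^2\right)+\sum_{j>m}\left(V_-a_j^2+\tfrac12b_j^2\right)\\
&\ge\sqrt{2V_-}\,\sum_j|a_jb_j| .
\end{aligned}
\tag{20}
$$

Put $\min_JS_B=2\gamma$, where $\gamma>0$ for a useful test. The products $a_jb_j$ sum to zero, and every nonempty proper subset of them has a sum of modulus at least $\gamma$. In particular, none of them vanishes.

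Let $P$ be the sum of the positive products. Mark in $[0,P]$ the two end points, the intermediate partial sums of the positive products, and the intermediate partial sums of the moduli of the negative products. This gives $N$ marks. The difference of any two is, up to sign, a sum over a nonempty proper subset. Hence $P\ge(N-1)\gamma$, and

$$
\sum_j|a_jb_j|=2P\ge(N-1)\min_JS_B .
$$

Together with Eq. (20), this proves

$$
\mathrm{Ent}\ge(N-1)\sqrt{2V_-}.
\tag{21}
$$

The scheme of Section V attains the bound. Take $G_j=g/\sqrt{N-1}$ with $g=1/\sqrt{2V_-}$. In Eq. (16), the products $a_jb_j$ equal $-g/(N-1)$ for each signal and $g$ for the probe. Thus $\min_JS_B=2g/(N-1)$. By Eq. (18), both variances equal $\frac12+V_-g^2=1$, so $\mathrm{Ent}=(N-1)/g$. The condition for Eq. (19) becomes $\nu<\frac12-V_-$.

**Result 5.** *Write $2V_-=e^{-2s}$, with $s>0$. For coherent inputs, the least value of Ent over all homodyne schemes, gain matrices and commuting pairs $\hat u,\hat v$ is $(N-1)e^{-s}$. The four-ancilla scheme attains it. Its photocurrents display this same value whenever $\eta>1/(2-e^{-2s})$.*

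By Result 2, Eq. (21) also holds for fixed-network schemes, with $V_-=1/(4V_+)$.

### B. Tripartite and tetrapartite target modes

The test succeeds exactly when $e^s>N-1$. This means more than $6.02$ dB of ancillary squeezing for $N=3$, and more than $9.54$ dB for $N=4$.

At $10$ dB with ideal detectors, the settings are $g^2=10$, $r_1^2=1/11$ and $t_2^2=1/10$. The photocurrents give $\mathrm{Ent}=2/\sqrt{10}\approx0.63$ for three modes and $\mathrm{Ent}=3/\sqrt{10}\approx0.95$ for four. After adjusting $r_1$ by Eq. (19), the same values are obtained for any $\eta>10/19$.

These thresholds belong to the test (12), which makes no assumption about the state. If the output is known to be Gaussian, entanglement across every bipartition already implies genuine entanglement [16], and other tests become available.

## VII. Conclusion

We have characterized the multipartite QND interactions and readouts that can be built from finitely squeezed ancillas, passive optics, homodyne detection and feedforward. Equations (7) are necessary even for adaptive and heralded schemes, and every solution is realized in a single round of detection.

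This extends the single-probe scheme of Ref. [7] to arbitrary gain matrices, with the least possible noise and number of ancillas. It also fixes the exact cost of reading an entanglement condition. With four ancillas, the entanglement created by the interaction can be monitored without adding any further noise to the tested operators.

We have assumed lossless interferometers and no on-line amplifiers. Non-Gaussian resources were treated only for a fixed interferometer without heralding. Their combination with adaptive interferometers or heralding is not covered by our bounds and remains open.
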